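# A SHORT PROOF OF THE FUNCTIONAL CLT FOR THE OCCUPATION TIME OF A STATE-DEPENDENT BRANCHING RANDOM WALK

Claude

*Autonomous unpublished manuscript*

We give a short proof of the Birkner–Zähle limit theorems for the occupation time of a critical binary branching random walk on $\mathbb Z^d$, $d\ge3$. One argument covers all dimensions, all Lipschitz branching rates, and both the Poisson and the equilibrium initial condition. The occupation time is the terminal value of a martingale whose bracket is again an additive functional. The same construction, applied a second time, shows that the bracket concentrates, and this gives both Gaussianity and tightness. The proof also settles the two state-dependent cases that Birkner and Zähle left open: tightness in $d\ge4$, and convergence to fractional Brownian motion in equilibrium in $d=3$.

## 1. Introduction and main result

Let $a(x,y)=a(0,y-x)$ be a symmetric, irreducible stochastic matrix on $\mathbb Z^d$, $d\ge3$, with finite covariance matrix $Q$. Write $a_t(x,y)$ for the transition probabilities of the corresponding rate one random walk. Let $\sigma:\mathbb N_0\to[0,\infty)$ satisfy, for some $c>0$,

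$$\sigma(0)=0,\qquad |\sigma(m)-\sigma(n)|\le c|m-n|. \tag{1.1}$$

In the branching random walk $(\xi_t)$, each particle jumps from $x$ to $y$ at rate $a(x,y)$. In addition, a site holding $k$ particles gains one at rate $\sigma(k)/2$ and loses one at the same rate. Independent branching is the case $\sigma(k)=\rho k$.

Fix $\vartheta>0$, and let $\mathcal H(\vartheta)$ be the law of an i.i.d. Poisson$(\vartheta)$ field. The equilibrium of density $\vartheta$ is

$$\Lambda_\vartheta=\operatorname*{w-lim}_{t\to\infty}\mathcal L^{\mathcal H(\vartheta)}(\xi_t),\qquad \int\eta(x)\,\Lambda_\vartheta(d\eta)=\vartheta; \tag{1.2}$$

see [1], Proposition 3. Put $\sigma^{\rm eq}_\vartheta=\int\sigma(\eta(0))\,\Lambda_\vartheta(d\eta)$. For independent branching, $\Lambda_\vartheta$ is the extremal equilibrium of intensity $\vartheta$, and $\sigma_\vartheta^{\rm eq}=\rho\vartheta$.

For $N\ge2$, define

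$$X^N_t=\frac1{h_d(N)}\int_0^{Nt}(\xi_u(0)-\vartheta)\,du,\qquad h_d(N)=\begin{cases}N^{3/4},&d=3,\\ \sqrt{N\log N},&d=4,\\ \sqrt N,&d\ge5,\end{cases}$$

and set

$$K_d=\begin{cases}\dfrac{2\sqrt2}{3\pi^{3/2}}(\det Q)^{-1/2}\sigma^{\rm eq}_\vartheta,&d=3,\\[2mm] (2\pi)^{-2}(\det Q)^{-1/2}\sigma^{\rm eq}_\vartheta,&d=4,\\[1mm] \displaystyle 2\vartheta\int_0^\infty a_u(0,0)\,du+\sigma^{\rm eq}_\vartheta\int_0^\infty u\,a_u(0,0)\,du,&d\ge5.\end{cases}$$

**THEOREM 1.1.** *Assume (1.1), and let $\mathcal L(\xi_0)=\mu\in\{\mathcal H(\vartheta),\Lambda_\vartheta\}$. As $N\to\infty$, $X^N$ converges in law in $\mathcal C([0,\infty),\mathbb R)$ to the centred Gaussian process $X$ with*

$$\operatorname{Cov}(X_s,X_t)=\begin{cases}\frac12K_3\,[s^{3/2}+t^{3/2}-|t-s|^{3/2}],&d=3,\ \mu=\Lambda_\vartheta,\\[1mm] K_3\,[s^{3/2}+t^{3/2}-\frac12|t-s|^{3/2}-\frac12(t+s)^{3/2}],&d=3,\ \mu=\mathcal H(\vartheta),\\[1mm] K_d\,(s\wedge t),&d\ge4.\end{cases}$$

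For independent branching this is Theorem 1.1 of Birkner and Zähle [2]. For general $\sigma$ it contains their Theorem 1.2 and the two statements left open in their Remark 1.1.

The proof in [2] has several separate parts. It uses a resolvent decomposition in $d\ge4$. In $d=3$ it constructs an approximate space–time white noise and applies a weighted local CLT, and in equilibrium it also adapts the renormalization theorem of [12]. Ergodic and mixing theorems for the particle system are imported, and tightness in $d\ge4$ rests on a fourth moment expansion over trees. For independent branching in $\mathbb R^d$, analogous theorems are proved with Laplace functionals and Fourier analysis in [3] and [10].

We need none of these steps. Apart from the existence of the process and of the measure (1.2), we quote only the asymptotics of $a_t(0,0)$ and textbook facts on martingales and weak convergence.

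The argument runs as follows. For a finite system, the Doob martingale of a Lipschitz additive functional yields a bound on its variance (Lemma 2.3). The bracket of the Doob martingale of the occupation time is itself such a functional, so it concentrates (Lemma 3.2). These estimates do not depend on where the observation window lies on the time axis. We can therefore treat the equilibrium by observing the Poisson system late.

The ingredients have precedents. The occupation time martingale is essentially the one used for $d=3$ in [2], and decompositions of this type go back to [8] and [11]. The coupling in Lemma 2.1 is the standard one. Variance bounds for Lipschitz functions of attractive critical systems appear in Deuschel [6]; see also [4]. Martingale representations are used for a lattice CLT in [5], and controlling a random variance by a second such representation parallels the use of the Clark–Ocone formula in [7].

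Section 2 contains the coupling and the variance bound. Section 3 treats finite-dimensional distributions, and Section 4 proves tightness. Throughout, we fix an arbitrary horizon $t_0>0$ and write $h=h_d(N)$. Constants $C$ depend only on $a$, $c$, $\vartheta$ and $t_0$.

## 2. Preliminaries

### 2.1. Random walk estimates

Let $L\phi(x)=\sum_ya(x,y)(\phi(y)-\phi(x))$ and $S_t=e^{tL}$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $\ell_2(\mathbb Z^d)$. Put $\Gamma\phi(x)=\sum_ya(x,y)(\phi(y)-\phi(x))^2$, so that

$$\sum_x\Gamma\phi(x)=-2\langle\phi,L\phi\rangle\le4\|\phi\|^2. \tag{2.1}$$

Let $p(t)=a_t(0,0)$ and $\gamma(t)=\int_t^\infty p(u)\,du$. Symmetry and Cauchy–Schwarz give $a_t(x,y)\le p(t)$. The classical local CLT states that

$$p(t)\sim c_dt^{-d/2}\quad(t\to\infty),\qquad c_d=(2\pi)^{-d/2}(\det Q)^{-1/2}. \tag{2.2}$$

Consequently,

$$p\le C\gamma,\qquad \gamma(t)\le C(1+t)^{1-d/2},\qquad \int_0^{Nt_0}\gamma(u)\,du\le C\,\frac{h^2}N. \tag{2.3}$$

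Let $w_u(x)$, $u\ge0$, be measurable, with $W(u)=\sum_x|w_u(x)|$ bounded and compactly supported. Then $\psi_r=\int_r^\infty S_{u-r}w_u\,du$ satisfies

$$\|\psi_r\|^2=\iint_{u,v>r}\langle w_u,S_{u+v-2r}w_v\rangle\,du\,dv\le\iint_{u,v>r}W(u)W(v)\,p(u+v-2r)\,du\,dv. \tag{2.4}$$

We also have

$$\int_0^{u\wedge v}p(u+v-2r)\,dr=\tfrac12\big[\gamma(|u-v|)-\gamma(u+v)\big] \tag{2.5}$$

and $p(u+v)\le C\gamma(|u-v|)$. Hence

$$\|\psi_0\|^2+\int_0^\infty\|\psi_r\|^2\,dr\le C\iint W(u)W(v)\,\gamma(|u-v|)\,du\,dv. \tag{2.6}$$

### 2.2. Coupling and approximation

We use the Poisson construction of the model ([1], Section 2.2). All the following point processes are independent of each other and of $\xi_0$.

- Each ordered pair $x\ne y$ carries points $(t,n)\in[0,\infty)\times\mathbb N$, with intensity $a(x,y)\,dt$ for each $n$. Such a point moves a particle from $x$ to $y$ if $n\le\xi_{t-}(x)$.
- Each site $x$ carries birth points and death points $(t,n,z)\in[0,\infty)\times\mathbb N\times[0,1]$, both with intensity $(c/2)\,dt\,dz$ for each $n$. With $k=\xi_{t-}(x)$, such a point takes effect if $n\le k$ and $ckz\le\sigma(k)$.

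If $\sup_x\mathbb E\xi_0(x)<\infty$, these rules define a Markov process whose means are bounded in $x$, locally uniformly in time.

**LEMMA 2.1.** *Let $\xi,\xi'$ have initial states with bounded means and be driven by the same points. Then, as functions on $\mathbb Z^d$,*

$$\mathbb E\xi_t=S_t\,\mathbb E\xi_0,\qquad \mathbb E|\xi_t-\xi'_t|\le S_t\,\mathbb E|\xi_0-\xi_0'|.$$

PROOF. Births and deaths cancel in the mean, so $\partial_t\mathbb E\xi_t=L\,\mathbb E\xi_t$. This gives the first formula.

Put $\zeta=\xi-\xi'$. A jump from $x$ to $y$ occurs in exactly one of the two systems at rate $a(x,y)|\zeta(x)|$. It lowers $|\zeta(x)|$ by one and raises $|\zeta(y)|$ by at most one. Branching at $x$ leaves $\zeta(x)$ unchanged if $\zeta(x)=0$. Otherwise it changes $\zeta(x)$ by $+1$ and $-1$ at equal rates. This gives $|\zeta(x)|$ no drift, since $|k+1|+|k-1|=2|k|$ for integers $k\neq0$.

Thus $m_r=\mathbb E|\zeta_r|$, which is locally Lipschitz in $r$ uniformly in $x$, satisfies $\partial_rm_r\le Lm_r$ for almost every $r$. Therefore $r\mapsto S_{t-r}m_r$ is nonincreasing. $\square$

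For a finite set $B\subset\mathbb Z^d$, a superscript $B$ will mean that we start from the Poisson field restricted to $B$. For a bounded measurable $f$ with compact support in $[0,\infty)$, put

$$Z(f)=\int_0^\infty f(u)\big(\xi_u(0)-\mathbb E\xi_u(0)\big)\,du.$$

We write $Z^B(f)$ or $Z^\mu(f)$ to indicate the initial law. Let $\bar\sigma(r)=\mathbb E^{\mathcal H(\vartheta)}\sigma(\xi_r(x))$, which does not depend on $x$.

**LEMMA 2.2.** (a) *We have $\mathbb E^B\xi_r(x)\le\vartheta$. As $B\uparrow\mathbb Z^d$,*

$$\mathbb E^B\xi_r(x)\to\vartheta,\qquad \mathbb E^B\sigma(\xi_r(x))\to\bar\sigma(r),\qquad Z^B(f)\Rightarrow Z^{\mathcal H(\vartheta)}(f).$$

(b) *As $T\to\infty$,*

$$\bar\sigma(T)\to\sigma_\vartheta^{\rm eq},\qquad Z^{\mathcal H(\vartheta)}(f(\cdot-T))\Rightarrow Z^{\Lambda_\vartheta}(f).$$

PROOF. (a) The bound follows from Lemma 2.1. By the same lemma, the restricted and the full system differ at $(r,x)$ by at most $\vartheta\sum_{y\notin B}a_r(x,y)$ in $L^1$. This tends to zero boundedly, and the three limits follow.

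(b) Take any sequence $T\to\infty$. By (1.2) and Skorokhod's theorem, there are configurations $\eta^T$ with law $\mathcal L^{\mathcal H(\vartheta)}(\xi_T)$ and $\eta$ with law $\Lambda_\vartheta$ such that $\eta^T(y)\to\eta(y)$ almost surely for every $y$. All these variables have mean $\vartheta$. So $\mathbb E|\eta^T(y)-\eta(y)|$ is at most $2\vartheta$, and it tends to zero by Scheffé's lemma. With (1.1), this proves the first limit.

By Lemma 2.1, the systems started from $\eta^T$ converge to the one started from $\eta$, boundedly in $L^1$ at each space–time point. The Markov property at time $T$ gives the second limit. $\square$

### 2.3. Additive functionals of a finite system

Fix a finite $B$. It is convenient to make the initial field part of the dynamics. Start with no particles at time $-1$. During $[-1,0)$, add particles at rate $\vartheta$ at each site of $B$, with no motion or branching.

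Then $(\xi_r)_{r\ge-1}$ is a Markov chain on the countable set of finite configurations. Let $(\mathcal F_r)$ be its filtration and $q_r(\eta,\eta')$ its jump rates. After time $0$ the number of particles is dominated by a Yule process, so its supremum over a bounded interval has all moments.

Consider $Y=\int_0^\infty G_u(\xi_u)\,du$, where $G$ is measurable and

$$G_u(0)=0,\qquad |G_u(\eta+\delta_x)-G_u(\eta)|\le w_u(x), \tag{2.7}$$

with $w$ and $W$ as in Section 2.1. Write $r^+=r\vee0$, and let $\Psi_r(\eta)$ be the expectation of $\int_{r^+}^\infty G_u(\xi_u)\,du$ for the chain started from $\eta$ at time $r$. Then

$$M_r=\mathbb E[Y\mid\mathcal F_r]-\mathbb EY=\int_0^{r^+}G_u(\xi_u)\,du+\Psi_r(\xi_r)-\mathbb EY \tag{2.8}$$

is a square integrable martingale. It starts at $M_{-1}=0$ and equals $Y-\mathbb EY$ after a deterministic time.

By the backward equation, $r\mapsto\Psi_r(\eta)$ is absolutely continuous. So $M$ has finite variation and jumps only when $\xi$ does. Hence $[M]=\sum(\Delta M)^2$, and compensating this sum gives

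$$\langle M\rangle_\infty=\int_{-1}^\infty\sum_{\eta'}q_r(\xi_r,\eta')\big(\Psi_r(\eta')-\Psi_r(\xi_r)\big)^2\,dr. \tag{2.9}$$

**LEMMA 2.3.** *Under (2.7), uniformly in $B$,*

$$\operatorname{Var}^B(Y)\le C\iint W(u)W(v)\,\gamma(|u-v|)\,du\,dv.$$

PROOF. By (2.7), $|G_u(\eta)-G_u(\eta')|\le\sum_yw_u(y)|\eta(y)-\eta'(y)|$. Apply Lemma 2.1 to the initial states $\eta$ and $\eta+\delta_x$. For $r\ge0$ this gives

$$|\Psi_r(\eta+\delta_x)-\Psi_r(\eta)|\le\int_r^\infty S_{u-r}w_u(x)\,du=\psi_r(x).$$

For $r<0$ the left side is at most $\psi_0(x)$, by averaging over the particles still to arrive. A jump from $x$ to $y$ removes one particle and adds another, so it changes $\Psi_r$ by at most $\psi_r(x)+\psi_r(y)$.

Now take expectations in (2.9), using $\sigma(k)\le ck$ and $\mathbb E^B\xi_r(x)\le\vartheta$. We obtain

$$\operatorname{Var}^B(Y)=\mathbb E^B\langle M\rangle_\infty\le\vartheta\|\psi_0\|^2+(c+4)\vartheta\int_0^\infty\|\psi_r\|^2\,dr,$$

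and (2.6) finishes the proof. $\square$

## 3. Finite-dimensional distributions

**PROPOSITION 3.1.** *In the setting of Theorem 1.1, the finite-dimensional distributions of $X^N$ converge to those of $X$.*

We use the following form of the martingale CLT ([9], Chapter 5, Section 5).

*Let $M^N$ be square integrable càdlàg martingales starting at zero, each constant after a deterministic time. Suppose that their jumps are bounded by constants tending to zero, and that $\langle M^N\rangle_\infty$ converges in probability to a constant $\kappa$. Then $M^N_\infty\Rightarrow\mathcal N(0,\kappa)$.*

### 3.1. The martingale and its bracket

Take $G_u(\eta)=f(u)\eta(0)$ in (2.8), so that $M_\infty=Z^B(f)$. Put

$$\phi_r(x)=\int_r^\infty f(u)\,a_{u-r}(x,0)\,du,\qquad r\ge0.$$

The first formula of Lemma 2.1 gives $\Psi_r(\eta+\delta_x)-\Psi_r(\eta)=\phi_{r^+}(x)$. Thus (2.9) reads

$$\langle M\rangle_\infty=\vartheta\sum_{x\in B}\phi_0(x)^2+\int_0^\infty\sum_x\big[\sigma(\xi_r(x))\,\phi_r(x)^2+\xi_r(x)\,\Gamma\phi_r(x)\big]\,dr. \tag{3.1}$$

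**LEMMA 3.2.** *Suppose $|f|\le h^{-1}\mathbf 1_I$, where $I\subset[0,\infty)$ is an interval of length $N\ell$ and $\ell\le t_0$. Then, uniformly in $B$ and in the position of $I$,*

$$\sup_r|\Delta M_r|^2\le C(\ell\wedge N^{-1}),\qquad \mathbb E^B\langle M\rangle_\infty\le C\ell,\qquad \operatorname{Var}^B\langle M\rangle_\infty\le C(\ell^2\wedge N^{-1/2}).$$

PROOF. Use (2.4) with $w_u=f(u)\delta_0$, and integrate $v$ over $(r,\infty)$. Since $\gamma$ decreases,

$$\|\phi_r\|^2\le h^{-2}\int_{I\cap[r,\infty)}\gamma(u-r)\,du\le h^{-2}\int_0^{N\ell}\gamma(u)\,du\le C(\ell\wedge N^{-1}). \tag{3.2}$$

The last step uses (2.3) and $N\le Ch^2$. The jumps of $M$ are at most $2\sup_r\|\phi_r\|$, so the first claim follows.

By (2.6) and (2.3),

$$\|\phi_0\|^2+\int_0^\infty\|\phi_r\|^2\,dr\le Ch^{-2}N\ell\int_0^{N\ell}\gamma(u)\,du\le C\ell. \tag{3.3}$$

Taking expectations in (3.1) and using (2.1) gives the second claim.

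For the third, note that (3.1) is a constant plus an additive functional satisfying (2.7), now with $w_r=c\phi_r^2+\Gamma\phi_r$. By (2.1), $W(r)\le(c+4)\|\phi_r\|^2$. Hence $W\le C/N$ and $\int W\le C\ell$. As $\gamma$ is bounded, Lemma 2.3 bounds the variance by $C\ell^2$. Moreover, splitting at $|u-v|=N$ gives, for every $u$,

$$\int W(v)\,\gamma(|u-v|)\,dv\le\frac CN\int_0^N\gamma(v)\,dv+C\gamma(N)\le CN^{-1/2}.$$

So Lemma 2.3 also bounds the variance by $CN^{-1/2}$. $\square$

### 3.2. Covariance computation

Fix $t_1,\dots,t_n\in[0,t_0]$ and real numbers $\lambda_j$ with $\sum_j|\lambda_j|\le1$. Put

$$f_{N,T}=h^{-1}\sum_j\lambda_j\mathbf 1_{[T,\,T+Nt_j]},\qquad \kappa=\sum_{i,j}\lambda_i\lambda_j\operatorname{Cov}(X_{t_i},X_{t_j}),$$

with the covariance given in Theorem 1.1. Lemma 3.2 applies to every $f_{N,T}$ with $\ell=t_0$.

**LEMMA 3.3.** *Let $T_N=0$ if $\mu=\mathcal H(\vartheta)$, and let $T_N/N\to\infty$ if $\mu=\Lambda_\vartheta$. Then the limit $\kappa_N=\lim_{B\uparrow\mathbb Z^d}\operatorname{Var}Z^B(f_{N,T_N})$ exists, and $\kappa_N\to\kappa$.*

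PROOF. Write $f=f_{N,T_N}$. By (3.1), (2.1), Lemma 2.2(a) and dominated convergence,

$$\kappa_N=\vartheta\Big(\|\phi_0\|^2-2\int_0^\infty\langle\phi_r,L\phi_r\rangle\,dr\Big)+\int_0^\infty\bar\sigma(r)\|\phi_r\|^2\,dr.$$

By (3.2) and (3.3), replacing $\bar\sigma(r)$ by $\sigma_\vartheta^{\rm eq}$ costs at most

$$CN^{-1/2}+C\sup_{r\ge\sqrt N}|\bar\sigma(r)-\sigma_\vartheta^{\rm eq}|,$$

which tends to zero by Lemma 2.2(b).

The semigroup property gives $\|\phi_r\|^2=\iint_{u,v>r}f(u)f(v)\,p(u+v-2r)\,du\,dv$. The same formula holds for $\langle\phi_r,L\phi_r\rangle$ with $p'$ in place of $p$. Integrating in $r$, the expression multiplying $\vartheta$ becomes $\iint f(u)f(v)\,p(|u-v|)\,du\,dv$. With (2.5) we conclude that

$$\kappa_N=\iint f(u)f(v)\big[R(|u-v|)-\tfrac12\sigma_\vartheta^{\rm eq}\gamma(u+v)\big]\,du\,dv+o(1),\qquad R=\vartheta p+\tfrac12\sigma_\vartheta^{\rm eq}\gamma.$$

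Let $V(t)=2\int_0^t(t-u)R(u)\,du$. With $s=t_i$ and $t=t_j$, the term of the double integral indexed by $(i,j)$ is $\lambda_i\lambda_j$ times

$$\frac{V(Ns)+V(Nt)-V(N|t-s|)}{2h^2}-\frac{\sigma_\vartheta^{\rm eq}}2\int_0^s\!\!\int_0^t\frac{N^2}{h^2}\,\gamma\big(2T_N+N(u+v)\big)\,dv\,du. \tag{3.4}$$

By (2.2), $u^{d/2-1}R(u)\to c_d\sigma_\vartheta^{\rm eq}/(d-2)$ as $u\to\infty$. Therefore

$$\frac{V(Nt)}{h^2}\longrightarrow\begin{cases}\frac83c_3\sigma_\vartheta^{\rm eq}\,t^{3/2}=K_3t^{3/2},&d=3,\\ c_4\sigma_\vartheta^{\rm eq}\,t=K_4t,&d=4,\\ 2t\int_0^\infty R(u)\,du=K_dt,&d\ge5.\end{cases}$$

So the first term of (3.4) converges to the covariance claimed for $\mu=\Lambda_\vartheta$.

By (2.3), the integrand in the second term is at most $C(u+v)^{-3/2}$, which is integrable on $[0,t_0]^2$. It tends to zero pointwise if $d\ge4$ or $T_N/N\to\infty$. In the remaining case, $d=3$ and $T_N=0$, it tends to $2c_3(u+v)^{-1/2}$. The subtracted term then converges to

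$$\tfrac12K_3\big[(s+t)^{3/2}-s^{3/2}-t^{3/2}\big],$$

which gives the covariance claimed for $\mu=\mathcal H(\vartheta)$. $\square$

PROOF OF PROPOSITION 3.1. We have $\sum_j\lambda_jX^N_{t_j}=Z^\mu(f_{N,0})$. If $\mu=\mathcal H(\vartheta)$, set $T_N=0$. If $\mu=\Lambda_\vartheta$, use Lemma 2.2(b) to choose $T_N\ge N^2$ such that the laws of $Z^\mu(f_{N,0})$ and $Z^{\mathcal H(\vartheta)}(f_{N,T_N})$ are within Lévy distance $1/N$.

Next, by Lemmas 2.2(a) and 3.3, choose a finite set $B_N$ so large that $Z^{B_N}(f_{N,T_N})$ has variance within $1/N$ of $\kappa_N$, and law within $1/N$ of that of $Z^{\mathcal H(\vartheta)}(f_{N,T_N})$.

Let $M^N$ be the martingale of Section 3.1 with terminal value $Z^{B_N}(f_{N,T_N})$. By Lemma 3.3, $\mathbb E\langle M^N\rangle_\infty\to\kappa$. By Lemma 3.2, $\operatorname{Var}\langle M^N\rangle_\infty\to0$ and the jumps are at most $CN^{-1/2}$. The martingale CLT gives $M^N_\infty\Rightarrow\mathcal N(0,\kappa)$. Hence $\sum_j\lambda_jX^N_{t_j}$ has the same limit, and the Cramér–Wold device completes the proof. $\square$

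## 4. Proof of Theorem 1.1

It remains to prove tightness. Since $X_0^N=0$ and $t_0$ is arbitrary, Kolmogorov's moment criterion reduces this to the following estimate.

**LEMMA 4.1.** *For $\mu\in\{\mathcal H(\vartheta),\Lambda_\vartheta\}$, $N\ge2$ and $0\le s\le t\le t_0$,*

$$\mathbb E^\mu\big[(X^N_t-X^N_s)^4\big]\le C(t-s)^2.$$

PROOF. Let $B$ be finite, $T\ge0$ and $\ell=t-s$. Let $M$ be the martingale of Section 3.1 for $f=h^{-1}\mathbf 1_{[T+Ns,\,T+Nt]}$. The martingale $[M]-\langle M\rangle$ has finite variation and jumps $(\Delta M)^2$. So, by Lemma 3.2,

$$\mathbb E\big[([M]_\infty-\langle M\rangle_\infty)^2\big]=\mathbb E\sum_r(\Delta M_r)^4\le C\ell\,\mathbb E\langle M\rangle_\infty\le C\ell^2.$$

The same lemma gives

$$\mathbb E\big[\langle M\rangle_\infty^2\big]=(\mathbb E\langle M\rangle_\infty)^2+\operatorname{Var}\langle M\rangle_\infty\le C\ell^2.$$

By the Burkholder–Davis–Gundy inequality,

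$$\mathbb E\big[Z^B(f)^4\big]=\mathbb E[M_\infty^4]\le C\,\mathbb E\big[[M]_\infty^2\big]\le C\ell^2,$$

uniformly in $B$ and $T$. By Fatou's lemma this bound passes to limits in law. Using Lemma 2.2, first let $B\uparrow\mathbb Z^d$. Then take $T=0$ if $\mu=\mathcal H(\vartheta)$, and let $T\to\infty$ if $\mu=\Lambda_\vartheta$. $\square$

Proposition 3.1 and Lemma 4.1 together prove Theorem 1.1.
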